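\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{graphicx}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Er}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title[Strong Data Processing for Matrix $\Phi$-Entropies]{Strong Data Processing for Matrix $\Phi$-Entropies, and Less Noisy Channels with Quantum Side Information}
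\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A classical channel with contraction coefficient $\eta$ passes on at most a fraction $\eta$ of the information that its input carries about any classical variable. We prove that if this variable is replaced by a quantum system, the fraction is at most $2\eta-\eta^2$, whatever the alphabets and the dimension. The same bound holds for every matrix $\Phi$-entropy. The proof is a minimum principle over input distributions, and its only non-commutative ingredient is the joint convexity of the Hessian of the entropy. We then show that two natural extensions are false. A less noisy classical channel can be worse for a quantum observer, and a classical channel with arbitrarily small $\eta$ can fail to contract at all when one conditions on a quantum system. Hence the ordinary, quantum and complete less noisy orders are distinct already for classical channels. Finally, we derive matrix entropy inequalities for Markov chains, product channels and fractionally log-concave distributions.
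\end{abstract}

\maketitle

\section{Introduction}

Strong data processing inequalities go back to Ahlswede and G\'acs \cite{AG76}. Given a classical channel $W$ with input $X$ and output $Y$, there is a smallest constant $\eta(W)$ such that
\begin{equation}\label{eq:sdpi}
I(U;Y)\le \eta(W)\, I(U;X)
\end{equation}
for every Markov chain $U-X-Y$. This \emph{contraction coefficient} is well understood. It can be computed from variances alone, it is at most Dobrushin's coefficient, and it is less than one exactly when every two inputs can be confused \cite{CIR+93,CRS94}. It is a standard tool for noisy computation, reconstruction on networks and mixing of Markov chains \cite{PW17,Rag16}.

Suppose now that $U$ is replaced by a quantum system $R$, which is in the state $\bm\rho_x$ when $X=x$. Let $\eta_{\mathrm q}(W)$ be the smallest constant such that
\begin{equation}\label{eq:qsdpi}
I(R;Y)\le \eta_{\mathrm q}(W)\, I(R;X)
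\end{equation}
for all input distributions and all ensembles $(\bm\rho_x)$, in every dimension. Coefficients of this kind, and the associated quantum versions of the less noisy order, are studied in \cite{Wat12,HRF22}. Even though the channel is classical, the usual proof of \eqref{eq:sdpi} does not apply, because it conditions on the value of $U$. Two basic questions arise.
\begin{enumerate}
\item[(1)] Is $\eta_{\mathrm q}(W)$ controlled by $\eta(W)$, with no dependence on the alphabets or the dimension?
\item[(2)] If one classical channel is less noisy than another, does it remain so in the presence of quantum side information?
\end{enumerate}

In this paper, we answer the first question positively and the second negatively. The mutual information $I(R;X)$ is a special case of the matrix $\Phi$-entropy of Chen and Tropp \cite{CT14},
\[
H_\Phi(\bm Z)=\E\Tr\Phi(\bm Z)-\Tr\Phi(\E\bm Z).
\]
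Cheng and Hsieh \cite{CH16} showed that subadditivity of $H_\Phi$ is equivalent to a list of convexity properties, organised around the joint convexity of the Hessian of $\Tr\Phi$. Subadditivity concerns independent variables. We use the same convexity for an input and an output that depend on each other, by differentiating $H_\Phi$ twice in the \emph{distribution} of the input while its matrix values stay fixed.

\subsection{Our Results}

Table~\ref{table:summary} gives an overview.

\begin{table}[!h]
\caption{Classical and quantum side information for classical channels $V$ and $W$. Here $W$ has output $Y$, $V$ has output $Y'$, and $\eta=\eta(W)$.}\label{table:summary}
\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{c|l|l|l}
\hline
 & \textbf{Statement} & \textbf{$R$ classical} & \textbf{$R$ quantum}\\
\hline
(a) & $I(R;Y)\le c\,I(R;X)$ & $c=\eta$ & $c=2\eta-\eta^2$ (Theorem~\ref{theo:channel})\\
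(b) & $I(R;Y)\le I(R;Y')$ if $V$ is less noisy than $W$ & true & false (Theorem~\ref{theo:orders})\\
(c) & $I(U;Y|R)\le c\,I(U;X|R)$ & $c=\eta$ & may force $c=1$, however small $\eta$ is\\
 & & & (Theorem~\ref{theo:orders})\\
\hline
\end{tabular}}
\end{table}

First, we prove that every classical channel satisfies
\[
\eta(W)\le\eta_{\mathrm q}(W)\le 2\eta(W)-\eta(W)^2,
\]
and that the same bounds hold for every matrix $\Phi$-entropy (Theorem~\ref{theo:channel}). Thus quantum side information changes the contraction coefficient by at most a factor of two. This follows from a more general result, Theorem~\ref{theo:main}, which needs the variance inequality only on a family of inputs that is closed under certain tilts.

Second, we show that the three less noisy orders of Section~\ref{sec:orders} are all different on classical channels (Theorem~\ref{theo:orders}). The example in row (c) also shows that the classical proof of row (a) cannot be extended to matrices.

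We do not know whether the factor of two is needed. We also do not settle the harder variant of question (1) in which \eqref{eq:sdpi} is assumed for one fixed input distribution only.

\subsection{Prior Work}

For the classical theory we refer to \cite{PW17,Rag16}. The less noisy order is due to K\"orner and Marton \cite{KM77}.

The class of matrix $\Phi$-entropies was defined in \cite{CT14}, where the joint convexity that we use is also proved. Its role as a characterisation of the class was established in \cite{HZ15,PV15,CH16}. The work closest to ours is that of Wang and Gohari \cite{WG26a,WG26b}, who study measures of dependence built on these entropies and obtain the sharp contraction for a uniform bit sent through a binary symmetric channel.

For general channels, the dimension-free bounds on $\eta_{\mathrm q}$ that we know of rest on an order relation. If $W(y|x)\ge\alpha\, q(y)$ for a distribution $q$, then convexity gives $\eta_{\mathrm q}(W)\le1-\alpha$. This is the Doeblin bound; see \cite{Hir24} for quantum channels. It is vacuous as soon as every output is impossible for some input, which can happen with $\eta(W)$ arbitrarily small. Gao and Rouz\'e \cite{GR22} prove contraction with a quantum reference at a fixed input state, with constants that depend on that state and on the input dimension. Gao, Junge, LaRacuente and Li \cite{GJLL25} obtain entropy decay from a two-sided order bound, which for a Markov chain amounts to $L_1\to L_\infty$ mixing. Conditional contraction coefficients are studied by Hirche, George, Nuradha and Wilde \cite{HGNW26}. We are not aware of an earlier dimension-free bound on $\eta_{\mathrm q}$ by a multiple of $\eta$, or of an earlier pair of classical channels as in row (b).

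The idea of studying an entropy through its second derivative along linear tilts of the distribution is classical in the comparison of channels \cite{vD97}, and it underlies the localisation schemes of Chen and Eldan \cite{CE22}.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:main} and~\ref{sec:orders} state the results on contraction and on the less noisy orders, and Section~\ref{sec:app} gives applications. The main proofs are in Sections~\ref{proof:main} and~\ref{proof:orders}. Two elementary computations are kept for Appendix~\ref{sec:lemmas}.

\section{Preliminaries}\label{sec:prelim}

All alphabets are finite, all quantum systems are finite-dimensional, and logarithms are natural. We write $\M_d^{\mathrm{sa}}$, $\M_d^+$ and $\M_d^{++}$ for the self-adjoint, positive semi-definite and positive definite $d\times d$ matrices. The Hilbert--Schmidt inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. The von Neumann entropy is $S$, the relative entropy is $D$, the binary entropy is $h$, and $\mathsf D$ denotes the Fr\'echet derivative.

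\begin{defn}[Matrix Entropy Class \cite{CT14}]\label{defn:class}
Let $\mathcal C$ consist of the continuous convex functions $\Phi:[0,\infty)\to\mathbb R$ that are twice continuously differentiable on $(0,\infty)$ and have the following property. For every $d$, the linear map $\mathsf D\Phi'[\bm A]$ is invertible at each $\bm A\in\M_d^{++}$, and $\bm A\mapsto(\mathsf D\Phi'[\bm A])^{-1}$ is concave.
\end{defn}

This is the class of \cite{CT14} without the affine functions, whose entropies vanish. It contains $u\log u$ and the powers $u^p$ for $1<p\le2$. For $\bm A\in\M_d^{++}$ and $\bm B\in\M_d^{\mathrm{sa}}$, put
\[
Q_{\bm A}(\bm B)\triangleq\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}\Tr\Phi(\bm A+s\bm B)=\langle\bm B,\mathsf D\Phi'[\bm A](\bm B)\rangle .
\]
Since $\Tr\Phi$ is convex and $\mathsf D\Phi'[\bm A]$ is invertible, the quadratic form $Q_{\bm A}$ is positive definite.

\begin{prop}[{\cite[Lemma 4.2]{CT14}; \cite[Theorem 3.2(d)]{CH16}}]\label{prop:convex}
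If $\Phi\in\mathcal C$, then $(\bm A,\bm B)\mapsto Q_{\bm A}(\bm B)$ is jointly convex on $\M_d^{++}\times\M_d^{\mathrm{sa}}$.
\end{prop}

Let $\bm F:\cX\to\M_d^+$ and $\bm Z=\bm F(X)$. For a random variable $Y$, the averaged conditional entropy is
\[
H_\Phi(\bm Z|Y)\triangleq\E\Tr\Phi(\bm Z)-\E\Tr\Phi(\E[\bm Z|Y]).
\]
Both $H_\Phi(\bm Z)$ and $H_\Phi(\bm Z|Y)$ are non-negative, and
\begin{equation}\label{eq:chain}
H_\Phi(\bm Z)=H_\Phi(\E[\bm Z|Y])+H_\Phi(\bm Z|Y).
\end{equation}
If $\Phi(u)=u\log u$ and $\bm F(x)=\bm\rho_x$ is the state of $R$, the three terms of \eqref{eq:chain} are $I(R;X)$, $I(R;Y)$ and $I(R;X|Y)$.

\subsection{Classical Contraction Coefficients}

Let $X\sim\nu$, and let $Y\sim\nu W$ be the output of a channel $W(y|x)$. The squared maximal correlation is
\[
\lambda(\nu,W)\triangleq\sup_{g:\,\Var g(X)>0}\frac{\Var(\E[g(X)|Y])}{\Var g(X)},
\]
with the value $0$ when $\nu$ is a point mass. It is unchanged if the roles of $X$ and $Y$ are exchanged. Dobrushin's coefficient is $\delta(W)\triangleq\max_{x,x'}\frac12\sum_y|W(y|x)-W(y|x')|$.

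\begin{theo}[{\cite{AG76,CIR+93,CRS94}; see \cite{PW17}}]\label{theo:classical}
For every classical channel,
\[
\eta(W)=\sup_\nu\lambda(\nu,W)\le\delta(W).
\]
\end{theo}

\section{Strong Data Processing for Matrix $\Phi$-Entropies}\label{sec:main}

In this section, we pass from the contraction of scalar variances to the contraction of matrix entropies. The variance inequality is needed on a family of input distributions of the following kind.

\begin{defn}[Stable Family]\label{defn:stable}
A closed set $\cP$ of distributions on $\cX$ is \emph{$W$-stable} if for every $\nu\in\cP$, every output $y$ and every $r\in(-1,1)$, it contains the distribution
\[
x\mapsto\nu(x)\,\frac{1+rW(y|x)}{1+r\,\nu W(y)} .
\]
\end{defn}

\begin{theo}\label{theo:main}
Let $\cP$ be $W$-stable, and suppose that $\lambda(\nu,W)\le\theta\le1$ for all $\nu\in\cP$. Let the distribution of $X$ belong to $\cP$, and let $Y$ be the output of $W$. Then for every $\Phi\in\mathcal C$, every $d$ and every $\bm F:\cX\to\M_d^+$, the random matrix $\bm Z=\bm F(X)$ satisfies
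\[
H_\Phi(\bm Z|Y)\ge(1-\theta)^2H_\Phi(\bm Z).
\]
\end{theo}

The proof is in Section~\ref{proof:main}. For $\Phi\in\mathcal C$, let $\eta_\Phi(W)$ be the smallest constant such that
\[
H_\Phi(\E[\bm Z|Y])\le\eta_\Phi(W)\,H_\Phi(\bm Z)
\]
for all input distributions, all $d$ and all $\bm F$. The next theorem answers question (1).

\begin{theo}[Dimension-Free Strong Data Processing]\label{theo:channel}
Let $W$ be a classical channel and $\eta=\eta(W)$. For every $\Phi\in\mathcal C$,
\[
\eta\le\eta_\Phi(W)\le2\eta-\eta^2
\qquad\text{and}\qquad
\eta\le\eta_{\mathrm q}(W)\le2\eta-\eta^2 .
\]
In particular, $\eta_{\mathrm q}(W)\le2\delta(W)$, and $\eta_{\mathrm q}(W)<1$ if and only if $\eta(W)<1$.
\end{theo}

\begin{proof}
The set of all distributions on $\cX$ is $W$-stable. By Theorem~\ref{theo:classical} we may apply Theorem~\ref{theo:main} to it with $\theta=\eta$. Then \eqref{eq:chain} gives $\eta_\Phi(W)\le1-(1-\eta)^2$, and the choice $\Phi(u)=u\log u$ bounds $\eta_{\mathrm q}(W)$.

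For the lower bound on $\eta_\Phi(W)$, take $d=1$ and $\bm F=1+sg$ with $\E g(X)=0$. As $s\to0$, the ratio of the two entropies tends to $\Var(\E[g(X)|Y])/\Var g(X)$, because $\Phi''(1)>0$. The lower bound on $\eta_{\mathrm q}(W)$ holds because $R$ may be classical.
\end{proof}

\begin{remark}
The output of the channel must be classical. Fix $0<\beta<1/2$, and consider the channel that maps a bit $x$ to the state $\sqrt{1-\beta}\,|0\rangle+(-1)^x\sqrt\beta\,|1\rangle$ of a qubit $B$. Its two outputs are as close as we like when $\beta$ is small. Let $X$ be uniform, and let $R$ be prepared in the same way with a parameter $\varepsilon$ in place of $\beta$. Then $I(R;X)=h(\varepsilon)$, while
\[
I(R;B)=h(\varepsilon)+h(\beta)-h(\varepsilon+\beta-2\varepsilon\beta)=h(\varepsilon)-O(\varepsilon).
\]
The ratio tends to one as $\varepsilon\to0$. This pair of pure-state channels is familiar from information combining \cite{HR18}.
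\end{remark}

\section{Less Noisy Channels with Quantum Side Information}\label{sec:orders}

In this section, we compare two classical channels with a common input alphabet. The orders below are those of \cite{KM77,Wat12,HRF22}, restricted to classical channels.

\begin{defn}[Less Noisy Orders]\label{defn:orders}
Let $W$ and $V$ have outputs $Y$ and $Y'$.
\begin{enumerate}
\item[(i)] $V$ is \emph{less noisy} than $W$, written $V\succeq W$, if $I(U;Y)\le I(U;Y')$ for every joint distribution of $X$ and a classical variable $U$.
\item[(ii)] $V$ is \emph{quantum less noisy} than $W$, written $V\succeq_{\mathrm q}W$, if $I(R;Y)\le I(R;Y')$ for every classical--quantum state of $XR$.
\item[(iii)] $V$ is \emph{completely less noisy} than $W$, written $V\succeq_{\mathrm c}W$, if
\[
D(\bm\rho_{YR}\|\bm\sigma_{YR})\le D(\bm\rho_{Y'R}\|\bm\sigma_{Y'R})
\]
for every two classical--quantum states $\bm\rho_{XR}$ and $\bm\sigma_{XR}$.
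\end{enumerate}
\end{defn}

Choosing $\bm\sigma_{XR}=\bm\rho_X\otimes\bm\rho_R$ shows that (iii) implies (ii), and choosing $R$ classical shows that (ii) implies (i).

Let $\Er_p$ be the erasure channel that reveals its input with probability $p$. Its output satisfies $I(R;Y')=p\,I(R;X)$. Hence $\Er_p\succeq W$ means $\eta(W)\le p$, and $\Er_p\succeq_{\mathrm q}W$ means $\eta_{\mathrm q}(W)\le p$. The \emph{exclusion channel} $W_N$ on $\{1,\dots,N\}$ outputs a uniformly random symbol different from its input.

\begin{theo}\label{theo:orders}
The following statements hold for classical channels.
\begin{enumerate}
\item[(a)] If $\Er_p\succeq W$, then $\Er_{2p-p^2}\succeq_{\mathrm q}W$.
\item[(b)] There are channels $V$ and $W$ such that $V\succeq W$ holds and $V\succeq_{\mathrm q}W$ fails.
\item[(c)] For $N\ge3$, we have $\Er_{2/(N-1)}\succeq_{\mathrm q}W_N$, but $\Er_p\succeq_{\mathrm c}W_N$ fails for every $p<1$. Moreover, for $W_N$,
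\[
\sup\frac{I(U;Y|R)}{I(U;X|R)}=1,
\]
where $U$ is a uniform bit independent of $X$, and $R$ has dimension $N$.
\end{enumerate}
In particular, no two of the orders $\succeq$, $\succeq_{\mathrm q}$ and $\succeq_{\mathrm c}$ coincide on classical channels.
\end{theo}

The proof is in Section~\ref{proof:orders}.

\begin{remark}\label{rem:classical-proof}
For scalar $\bm F$ and $\Phi(u)=u\log u$, the classical proof shows that
\[
\bm F\mapsto p\,H_\Phi(\bm Z)-H_\Phi(\E[\bm Z|Y])
\]
is convex when $p\ge\eta(W)$. If this map were convex on density matrices, Jensen's inequality would give $I(U;Y|R)\le p\,I(U;X|R)$ for every $U$ independent of $X$. By item (c), this fails for $W_N$ whenever $p<1$. This is why our proof varies the input distribution instead of $\bm F$.
\end{remark}

\section{Applications: Markov Chains, Product Channels and Random Subsets}\label{sec:app}

Throughout this section, $\Phi\in\mathcal C$ and $\bm Z=\bm F(X)$ takes values in $\M_d^+$.

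We first show that matrix entropies decay within the total variation mixing time. The order bound used in \cite{GJLL25} can require a much longer time. On the other hand, it yields a modified logarithmic Sobolev inequality, and the estimate below does not.

\begin{coro}[Markov Chains]\label{coro:markov}
Let $P$ be an ergodic reversible transition matrix, let $X$ have its stationary distribution, and let $t_{\mathrm{mix}}$ be its $1/4$-mixing time in total variation. For every integer $t\ge0$,
\[
H_\Phi\big((P^t\bm F)(X)\big)\le2\,\delta(P^t)\,H_\Phi(\bm Z)\le2^{1-\lfloor t/t_{\mathrm{mix}}\rfloor}H_\Phi(\bm Z).
\]
\end{coro}

\begin{proof}
Let $Y$ be the state after $t$ steps from $X$. By reversibility, $\E[\bm Z|Y]=(P^t\bm F)(Y)$, and $Y$ is stationary. The first inequality follows from Theorems~\ref{theo:classical} and~\ref{theo:channel}. The second holds because $\delta$ is submultiplicative and $\delta(P^{t_{\mathrm{mix}}})\le1/2$.
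\end{proof}

Although Theorem~\ref{theo:channel} does not survive conditioning on a quantum system, it does survive conditioning on a classical one. We therefore obtain a matrix version of the comparison with erasures in \cite{PW17,Sam16}.

\begin{coro}[Product Channels]\label{coro:product}
Let $X=(X_1,\dots,X_n)$ have an arbitrary joint distribution. Let $Y=(Y_1,\dots,Y_n)$ be obtained by sending the $X_i$ independently through channels $V_i$. Let $\Lambda$ be an independent random set that contains each $i$ independently with probability $p_i=2\eta(V_i)-\eta(V_i)^2$. Then
\[
H_\Phi(\E[\bm Z|Y])\le H_\Phi(\E[\bm Z|\Lambda,X_\Lambda]).
\]
In particular, $I(R;Y)\le I(R;X_\Lambda|\Lambda)$ for every quantum system $R$.
\end{coro}

\begin{proof}
Let $Y_i'$ be the output of $\Er_{p_i}$ on $X_i$. Put
\[
O_i=(Y_1',\dots,Y_{i-1}',Y_{i+1},\dots,Y_n),\qquad \bm Z_i=\E[\bm Z|X_i,O_i].
\]
Given $X_i$, both $Y_i$ and $Y_i'$ are independent of $(\bm Z,O_i)$. Apply Theorem~\ref{theo:channel} to $\bm Z_i$ and $V_i$, conditionally on $O_i$. This gives
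\[
H_\Phi\big(\E[\bm Z|O_i,Y_i]\,\big|\,O_i\big)\le p_i\,H_\Phi(\bm Z_i|O_i)=H_\Phi\big(\E[\bm Z|O_i,Y_i']\,\big|\,O_i\big).
\]
Adding $H_\Phi(\E[\bm Z|O_i])$ to both sides shows that replacing $Y_i$ by $Y_i'$ does not decrease the entropy of the conditional mean. Make this replacement for $i=1,\dots,n$ in turn.
\end{proof}

Our last application uses a stable family smaller than the whole simplex. Let $\mu$ be a distribution on the $k$-element subsets of $\{1,\dots,n\}$. For $z\in(0,\infty)^n$, let $\mu_z(x)\propto\mu(x)\prod_{i\in x}z_i$. For $\kappa\ge1$, we say that $\mu$ is \emph{$(1/\kappa)$-fractionally log-concave} if every $\nu=\mu_z$ satisfies
\begin{equation}\label{eq:flc}
\Var_\nu\Big(\sum_{i\in X}u_i\Big)\le\kappa\,\E_\nu\sum_{i\in X}u_i^2\qquad\text{for all }u\in\mathbb R^n.
\end{equation}
This is the Hessian form of the definition in \cite{AASV21}. The case $\kappa=1$ contains uniformly random bases of matroids, for which matrix concentration was obtained by Ercan \cite{Erc26}. For scalar $\bm F$ and $\Phi(u)=u\log u$, the next bound holds without the squares \cite{AJK+22}.

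\begin{coro}[Random Subsets]\label{coro:flc}
Let $X\sim\mu$, where $\mu$ is $(1/\kappa)$-fractionally log-concave. Let $1\le\ell\le k-\kappa$, and let $L$ be a uniformly random $\ell$-element subset of $X$. Then
\[
H_\Phi(\bm Z|L)\ge\prod_{j=0}^{\ell-1}\Big(1-\frac{\kappa}{k-j}\Big)^2\,H_\Phi(\bm Z).
\]
\end{coro}

\begin{proof}
Let $\cP$ be the closure of the family $\{\mu_z\}$. It is preserved by multiplying one $z_i$ by a positive number, and \eqref{eq:flc} holds on all of it. Reveal the elements of $X$ in a uniformly random order, and suppose that the first $j<\ell$ of them form the set $A$. The posterior is $\mu(\,\cdot\,|X\supseteq A)$. Sending $z_i\to\infty$ for $i\in A$ shows that it belongs to
\[
\cP_A=\{\nu\in\cP:\nu(X\supseteq A)=1\}.
\]

The next element $Y$ is the output of the channel $W^A(i|x)=\mathbf 1\{i\in x\setminus A\}/(k-j)$. A tilt as in Definition~\ref{defn:stable} multiplies one $z_i$ by a positive number or does nothing, so $\cP_A$ is $W^A$-stable. For $\nu\in\cP_A$ and $u$ vanishing on $A$, inequality \eqref{eq:flc} reads
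\[
\Var_\nu(\E[u_Y|X])\le\frac{\kappa}{k-j}\,\E u_Y^2 .
\]
Taking $u_Y$ centred gives $\lambda(\nu,W^A)\le\kappa/(k-j)$. By Theorem~\ref{theo:main}, revealing $Y$ leaves at least a fraction $(1-\kappa/(k-j))^2$ of the conditional entropy. Average over $A$, and iterate over $j=0,\dots,\ell-1$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{proof:main}

The proof has three steps. We compute the second derivatives of the two entropies in the input distribution and compare them by Proposition~\ref{prop:convex}. We then average over a set of directions that diagonalises the comparison. Finally, we examine an input distribution at which the desired inequality is worst.

Replacing $\bm F$ by $\bm F+\varepsilon\bm I$ and letting $\varepsilon\downarrow0$, we may assume that $\bm F$ is positive definite. Fix $\bm F$, and regard
\[
H(\nu)\triangleq H_\Phi(\bm Z),\qquad K(\nu)\triangleq H_\Phi(\bm Z|Y)
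\]
as functions of the distribution $\nu$ of $X$. For a given $\nu$, write $p_y=\nu W(y)$ and $\bar{\bm F}=\E\bm Z$. When $p_y>0$, write $\bm F_y=\E[\bm Z|Y=y]$. Sums over $y$ run over the outputs with $p_y>0$, so that
\[
K(\nu)=\E\Tr\Phi(\bm Z)-\sum_yp_y\Tr\Phi(\bm F_y).
\]
All the matrices $\bm F_y$ lie in the convex hull of the values of $\bm F$, which is a compact subset of $\M_d^{++}$. Hence $H$ and $K$ are continuous on the whole simplex.

\subsection{Second derivatives in the input distribution}

Fix $\nu$, and let $L_0^2(\nu)$ be the space of real functions of mean zero on its support. Define an operator and a quadratic form on this space by
\[
\sT g\triangleq\E\big[\E[g(X)|Y]\,\big|\,X\big],\qquad \cB(g)\triangleq Q_{\bar{\bm F}}\big(\E[g(X)\bm Z]\big).
\]
The operator $\sT$ is self-adjoint, and $\langle g,\sT g\rangle_\nu=\Var(\E[g(X)|Y])$. Its eigenvalues therefore lie in $[0,\lambda(\nu,W)]$. The form $\cB$ is non-negative.

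\begin{lemm}\label{lemm:second}
For $g\in L_0^2(\nu)$, let $\nu_s=(1+sg)\nu$. Then
\[
\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}H(\nu_s)=-\cB(g),
\qquad
\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}K(\nu_s)\le-\cB(g-\sT g).
\]
\end{lemm}

\begin{proof}
For small $|s|$, the distribution $\nu_s$ has the same support as $\nu$. The term $\E_{\nu_s}\Tr\Phi(\bm Z)$ is affine in $s$, and $\E_{\nu_s}\bm Z=\bar{\bm F}+s\,\E[g(X)\bm Z]$. This proves the first formula.

Put $a_y=\E[g(X)|Y=y]$ and $\bm B_y=\E[g(X)\bm Z|Y=y]$. Under $\nu_s$, the output $y$ has probability $p_y(1+sa_y)$, and the conditional mean of $\bm Z$ is $(\bm F_y+s\bm B_y)/(1+sa_y)$. By Lemma~\ref{lemm:perspective},
\[
-\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}K(\nu_s)=\sum_yp_y\,Q_{\bm F_y}(\bm B_y-a_y\bm F_y).
\]
The two arguments on the right have averages $\sum_yp_y\bm F_y=\bar{\bm F}$ and
\[
\sum_yp_y(\bm B_y-a_y\bm F_y)=\E[g(X)\bm Z]-\E[a_Y\bm Z]=\E\big[(g-\sT g)(X)\,\bm Z\big].
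\]
The second formula now follows from Proposition~\ref{prop:convex} and Jensen's inequality.
\end{proof}

\subsection{Averaging over the likelihood ratios}

For $p_y>0$, define
\[
g_y(x)\triangleq\frac{W(y|x)}{p_y}-1 .
\]
Then $g_y\in L_0^2(\nu)$, and Bayes' rule gives
\begin{equation}\label{eq:bayes}
\langle g_y,g\rangle_\nu=\E[g(X)|Y=y]\quad\text{for }g\in L_0^2(\nu),
\qquad
\E[g_y(X)\bm Z]=\bm F_y-\bar{\bm F}.
\end{equation}
Let $(\phi_k)$ be an orthonormal eigenbasis of $\sT$ in $L_0^2(\nu)$, with eigenvalues $\lambda_k$.

\begin{lemm}\label{lemm:average}
Every quadratic form $\mathcal A$ on $L_0^2(\nu)$ satisfies
\[
\sum_yp_y\,\mathcal A(g_y)=\sum_k\lambda_k\,\mathcal A(\phi_k).
\]
\end{lemm}

\begin{proof}
By \eqref{eq:bayes}, we have $g_y=\sum_k\E[\phi_k(X)|Y=y]\,\phi_k$. Expand $\mathcal A(g_y)$ bilinearly, and use
\[
\sum_yp_y\,\E[\phi_k(X)|Y=y]\,\E[\phi_l(X)|Y=y]=\langle\phi_k,\sT\phi_l\rangle_\nu=\lambda_k\mathbf 1\{k=l\}.\qedhere
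\]
\end{proof}

\subsection{The minimum principle}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
There is nothing to prove if $\theta=1$. Otherwise fix $0\le c<(1-\theta)^2$, and put $J=K-cH$. The set $\cP$ is compact and $J$ is continuous, so $J$ attains its minimum over $\cP$ at some $\nu$. It suffices to prove that $J(\nu)\ge0$, since we may then let $c$ increase to $(1-\theta)^2$.

For every $y$ with $p_y>0$,
\[
\frac{1+rW(y|x)}{1+rp_y}=1+\frac{rp_y}{1+rp_y}\,g_y(x).
\]
Stability therefore implies that $(1+sg_y)\nu\in\cP$ for all $s$ near zero, of either sign. The second derivative of $J$ along this line is non-negative at $s=0$, because $\nu$ is a minimiser. By Lemma~\ref{lemm:second},
\[
\cB(g_y-\sT g_y)-c\,\cB(g_y)\le0 .
\]
Multiply by $p_y$, sum over $y$, and apply Lemma~\ref{lemm:average}. We obtain
\[
\sum_k\lambda_k\big[(1-\lambda_k)^2-c\big]\,\cB(\phi_k)\le0 .
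\]
Since $0\le\lambda_k\le\theta$, every bracket is strictly positive. It follows that $\lambda_k\cB(\phi_k)=0$ for all $k$. Using Lemma~\ref{lemm:average} again, together with \eqref{eq:bayes}, we find
\[
\sum_yp_y\,Q_{\bar{\bm F}}(\bm F_y-\bar{\bm F})=\sum_yp_y\,\cB(g_y)=\sum_k\lambda_k\,\cB(\phi_k)=0 .
\]
The form $Q_{\bar{\bm F}}$ is positive definite, so $\bm F_y=\bar{\bm F}$ whenever $p_y>0$. Hence $K(\nu)=H(\nu)$, and $J(\nu)=(1-c)H(\nu)\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{theo:orders}}\label{proof:orders}

Item (a) follows from Theorem~\ref{theo:channel}, since $2p-p^2$ increases on $[0,1]$.

\subsection{Proof of item (b)}

We construct two weak channels that agree to second order. At fourth order, a classical observer sees moments of linear forms, whereas a quantum observer also sees traces of matrix products. These can be ordered in opposite ways.

Let $n=21$ and $\varepsilon=1/6$. The input alphabet consists of the $2n^2$ signed matrix units $\pm\bm E_{ij}$ in $\mathbb R^{n\times n}$. Define two random real $n\times n$ matrices,
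\[
\bm a=\sqrt{10}\,\tau\,\bm G,\qquad\bm b=vw^{\mathsf T}.
\]
Here $v$ and $w$ are independent and uniform on $\{\pm1\}^n$. The variable $\tau$ equals $1$ with probability $1/10$ and $0$ otherwise. Independently of $\tau$, the entries of $\bm G$ are independent, equal to $0$ with probability $2/3$ and to each of $\pm\sqrt3$ with probability $1/6$.

Each $\bm\xi\in\{\bm a,\bm b\}$ has a symmetric, finitely supported distribution $P_{\bm\xi}$, and its entries are at most $\sqrt{30}<1/\varepsilon$ in absolute value. Hence
\[
W_{\bm\xi}(\bm y|\bm x)\triangleq P_{\bm\xi}(\bm y)\big(1+\varepsilon\langle\bm y,\bm x\rangle\big)
\]
is a channel. Denote its output by $Y_{\bm\xi}$. We take $V=W_{\bm a}$ and $W=W_{\bm b}$, and write $\varphi(t)=t\log t$.

\medskip\noindent\emph{The relation $V\succeq W$ holds.}
The mean $\bm m$ of an input distribution $\nu$ lies in the convex set $\Omega=\{\bm m:\sum_{ij}|m_{ij}|\le1\}$, and
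\[
D(\nu W_{\bm\xi}\|P_{\bm\xi})=f_{\bm\xi}(\bm m)\triangleq\E\,\varphi\big(1+\varepsilon\langle\bm\xi,\bm m\rangle\big).
\]
For classical $U$, we therefore have $I(U;Y_{\bm\xi})=\E f_{\bm\xi}(\E[X|U])-f_{\bm\xi}(\E X)$. It suffices to show that $f_{\bm a}-f_{\bm b}$ is convex on $\Omega$. Since $P_{\bm\xi}$ is symmetric,
\[
\varepsilon^{-2}\,\mathsf D^2f_{\bm\xi}[\bm m](\bm u,\bm u)
=\E\frac{\langle\bm\xi,\bm u\rangle^2}{1+\varepsilon\langle\bm\xi,\bm m\rangle}
=\E\frac{\langle\bm\xi,\bm u\rangle^2}{1-\varepsilon^2\langle\bm\xi,\bm m\rangle^2}.
\]
For $\bm\xi=\bm a$, use $1/(1-t)\ge1+t$ on $[0,1)$. By Lemma~\ref{lemm:moments}, the right-hand side is at least
\[
\|\bm u\|_2^2\big(1+10\,\varepsilon^2\|\bm m\|_2^2\big).
\]
For $\bm\xi=\bm b$, we have $|\langle\bm b,\bm m\rangle|\le1$, and $1/(1-t)\le1+\frac{36}{35}t$ on $[0,1/36]$. By the same lemma, the right-hand side is at most
\[
\|\bm u\|_2^2\big(1+9\cdot\tfrac{36}{35}\,\varepsilon^2\|\bm m\|_2^2\big).
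\]
As $9\cdot36/35<10$, the function $f_{\bm a}-f_{\bm b}$ is convex.

\medskip\noindent\emph{The relation $V\succeq_{\mathrm q}W$ fails.}
Let $X$ be uniform. For $0<t<1$, let $R$ have dimension $2n$ and state
\[
\bm\rho_{\bm x}=\frac1{2n}\begin{pmatrix}\bm I&t\bm x\\ t\bm x^{\mathsf T}&\bm I\end{pmatrix}.
\]
The output $Y_{\bm\xi}$ has distribution $P_{\bm\xi}$, and $\E[X|Y_{\bm\xi}=\bm y]=\varepsilon\bm y/n^2$. Put $s=t\varepsilon/n^2$. The state of $R$ is maximally mixed on average. Given the output $\bm y$, its eigenvalues are $(1\pm s\sigma_i)/(2n)$, where the $\sigma_i$ are the singular values of $\bm y$. Since $\varphi(1+z)+\varphi(1-z)=z^2+z^4/6+O(z^6)$,
\[
I(R;Y_{\bm\xi})=\frac1{2n}\Big(s^2\,\E\Tr\bm\xi\bm\xi^{\mathsf T}+\frac{s^4}6\,\E\Tr(\bm\xi\bm\xi^{\mathsf T})^2\Big)+O(s^6).
\]
By Lemma~\ref{lemm:moments}, the terms in $s^2$ agree for $\bm a$ and $\bm b$, and
\[
\E\Tr(\bm b\bm b^{\mathsf T})^2=441\,n^2>430\,n^2=\E\Tr(\bm a\bm a^{\mathsf T})^2 .
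\]
Hence $I(R;Y_{\bm b})>I(R;Y_{\bm a})$ for all sufficiently small $t>0$. \qed

\subsection{Proof of item (c)}

We have $\delta(W_N)=1/(N-1)$. Theorem~\ref{theo:channel} gives $\eta_{\mathrm q}(W_N)\le2/(N-1)$, which is the first assertion.

Let $\psi_1,\dots,\psi_N\in\mathbb R^{N-1}$ be unit vectors that form a regular simplex. They sum to zero, and any $N-1$ of them are linearly independent. Let $e$ be a unit vector in $\mathbb R^N$ orthogonal to all of them. Take $X$ uniform, and take $U$ uniform on $\{\pm1\}$ and independent of $X$. Given $U=u$ and $X=x$, prepare $R$ in the pure state
\[
\sqrt{1-\varepsilon}\,\psi_x+u\sqrt\varepsilon\,e,\qquad0<\varepsilon<1 .
\]
Because $\sum_x\psi_x=0$, the state of $R$ given $U=u$ does not depend on $u$. Thus $I(U;R)=0$. Since $U$ is also independent of $(X,Y)$,
\[
I(U;X|R)=I(U;R|X),\qquad I(U;Y|R)=I(U;R|Y).
\]
Given $X=x$, the state of $R$ has non-zero eigenvalues $1-\varepsilon$ and $\varepsilon$. Therefore $I(U;X|R)=h(\varepsilon)$.

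Given $Y=y$, the input is uniform on the other $N-1$ symbols. Let $\bm\Gamma$ be the Gram matrix of $(\psi_x)_{x\ne y}$ divided by $N-1$. It is a positive definite density matrix. If we condition on $U$ as well, the state of $R$ has the same non-zero eigenvalues as
\[
(1-\varepsilon)\bm\Gamma+\frac{\varepsilon}{N-1}\bm J,
\]
where $\bm J$ is the all-ones matrix. Entropy is smooth at $\bm\Gamma$, so this state has entropy $S(\bm\Gamma)+O(\varepsilon)$. Averaging over $U$ removes the cross terms with $e$, and gives a state of entropy $h(\varepsilon)+(1-\varepsilon)S(\bm\Gamma)$. Consequently,
\[
I(U;Y|R)=h(\varepsilon)-O(\varepsilon).
\]
The ratio $I(U;Y|R)/I(U;X|R)$ tends to one as $\varepsilon\to0$. It never exceeds one, by data processing.

Finally, suppose that $\Er_p\succeq_{\mathrm c}W_N$. Apply Definition~\ref{defn:orders}(iii) with $\bm\rho_{XR}$ the state given $U=u$ and $\bm\sigma_{XR}$ its average over $u$. Averaging the resulting inequalities gives $I(U;YR)\le I(U;Y'R)$, where $Y'$ is the output of $\Er_p$. This reads $h(\varepsilon)-O(\varepsilon)\le p\,h(\varepsilon)$, which forces $p=1$. \qed

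\section{Conclusion}

We have shown that the contraction coefficient of a classical channel controls, within a factor of two, the contraction of every matrix $\Phi$-entropy, and in particular of the information about a quantum system. The bound involves neither the alphabets nor the dimension. The statement fails for channels with quantum output and under conditioning on a quantum system. The less noisy relation between two classical channels also need not survive quantum side information.

Two questions remain. The first is whether $\eta_{\mathrm q}(W)=\eta(W)$ for all classical channels; we have neither a proof nor a counterexample. The second is whether a scalar entropy contraction at one input distribution implies a dimension-free matrix contraction at that distribution. Theorem~\ref{theo:main} does not decide this, because its hypothesis involves a whole stable family of inputs.

\appendix

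\section{Miscellaneous Lemmas}\label{sec:lemmas}

\begin{lemm}\label{lemm:perspective}
Let $\Phi\in\mathcal C$, $\bm A\in\M_d^{++}$, $\bm B\in\M_d^{\mathrm{sa}}$ and $a\in\mathbb R$. Then
\[
\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}(1+sa)\Tr\Phi\Big(\frac{\bm A+s\bm B}{1+sa}\Big)=Q_{\bm A}(\bm B-a\bm A).
\]
\end{lemm}

\begin{proof}
Put $\bm C=\bm B-a\bm A$. The argument of $\Phi$ equals $\bm A+\frac{s}{1+sa}\bm C$. By Taylor's theorem, the function being differentiated is
\[
(1+sa)\Tr\Phi(\bm A)+s\Tr[\Phi'(\bm A)\bm C]+\frac{s^2}{2}\,Q_{\bm A}(\bm C)+o(s^2).
\]
It is twice continuously differentiable near $s=0$, so its second derivative there is $Q_{\bm A}(\bm C)$.
\end{proof}

\begin{lemm}\label{lemm:moments}
Let $\bm a$ and $\bm b$ be the random matrices of Section~\ref{proof:orders}. For all real $n\times n$ matrices $\bm u$ and $\bm m$:
\begin{enumerate}
\item[(i)] $\E\langle\bm a,\bm u\rangle^2=\E\langle\bm b,\bm u\rangle^2=\|\bm u\|_2^2$, and $\E\Tr\bm a\bm a^{\mathsf T}=\E\Tr\bm b\bm b^{\mathsf T}=n^2$;
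\item[(ii)] $\E\langle\bm a,\bm u\rangle^2\langle\bm a,\bm m\rangle^2\ge10\,\|\bm u\|_2^2\|\bm m\|_2^2$, and $\E\langle\bm b,\bm u\rangle^2\langle\bm b,\bm m\rangle^2\le9\,\|\bm u\|_2^2\|\bm m\|_2^2$;
\item[(iii)] $\E\Tr(\bm a\bm a^{\mathsf T})^2=10\,n^2(2n+1)$, and $\E\Tr(\bm b\bm b^{\mathsf T})^2=n^4$.
\end{enumerate}
\end{lemm}

\begin{proof}
The entries of each matrix are centred and uncorrelated, with variance one. This gives (i).

The entries of $\bm G$ have the same first four moments as a standard Gaussian. Wick's formula therefore gives
\[
\E\langle\bm G,\bm u\rangle^2\langle\bm G,\bm m\rangle^2=\|\bm u\|_2^2\|\bm m\|_2^2+2\langle\bm u,\bm m\rangle^2,
\qquad
\E\Tr(\bm G\bm G^{\mathsf T})^2=2n^3+n^2 .
\]
Fourth moments of $\bm a$ are ten times those of $\bm G$, which proves the claims about $\bm a$.

For $\bm b$, Khintchine's inequality in $v$ and a direct expansion in $w$ give
\[
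\E(v^{\mathsf T}\bm uw)^4\le3\,\E\|\bm uw\|^4=3\Big(\|\bm u\|_2^4+2\sum_{i\ne j}(\bm u^{\mathsf T}\bm u)_{ij}^2\Big)\le9\,\|\bm u\|_2^4 .
\]
The bound in (ii) follows by the Cauchy--Schwarz inequality. Lastly, the only non-zero singular value of $\bm b$ is $n$, which completes (iii).
\end{proof}

\end{document}
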